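# Linear and accelerated rates for weak-proximal multiplier methods without strict complementarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garber, Livney and Sabach proved an ergodic $O(1/T)$ rate for an augmented Lagrangian method that uses a weak proximal oracle. For polyhedral and low-rank regularizers, we improve this to global linear convergence of the last iterate, under the same curvature condition and with the same step sizes. For polytopes their algorithm is unchanged. For a matrix solution of rank $k$, the oracle computes $k+1$ singular triples instead of $k$. For a strongly convex low-rank problem with an arbitrary prox-friendly second regularizer, we obtain $O(1/T^2)$ with rank-$(k+1)$ SVDs. Neither result assumes strict complementarity, nondegeneracy, a dual error bound or a warm start. The linear rate can fail if the truncated SVD is replaced by the full one.

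## 1. Setting and previous results

Write $q=(x,y)$, $Kq=Ax-y$ and $R(q)=R_X(x)+R_Y(y)$. The problem is
$$\min_q\ h(q):=f(x)+R(q)\quad\text{subject to}\quad Kq=0,$$
where $f$ is convex and $\beta$-smooth, and $R$ is proper, closed and convex. Norms of vectors and matrices are Euclidean (Frobenius) unless marked, and $\|A\|,\|K\|$ are operator norms.

As in [1], fix $\rho>0$ and assume that $\mathcal L_\rho(q,w)=h(q)+\langle w,Kq\rangle+\frac\rho2\|Kq\|^2$ has a saddle point. Fix an optimal multiplier $w^*$. Let $P^*$ be the solution set, $h^*$ the optimal value, and $\delta(q)=\operatorname{dist}(q,P^*)$.

The function $S(q)=f(x)+\frac\rho2\|Kq\|^2$ is smooth with constant $\beta_S=\beta+\rho(\|A\|+1)^2$. Throughout we assume the *primal quadratic gap* condition of [1]: for $q\in\operatorname{dom}R$ and its projection $q^*$ onto $P^*$,
$$S(q^*)\ge S(q)+\langle\nabla S(q),q^*-q\rangle+\tfrac\alpha2\delta(q)^2.\tag{PQG}$$
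Here $0<\alpha\le\beta_S$; the upper bound is automatic unless $\operatorname{dom}R=P^*$. The condition holds if $f$ is strongly convex. For large enough $\rho$, it also holds if $f$ is a strongly convex function of a linear map and $R$ is the indicator of a polytope [1, Theorems 1 and 2].

**The algorithm of [1].** Given $\eta,\mu>0$ and $\lambda\ge1$, put
$$F=S+\mu\|K\cdot\|^2,\qquad L=\beta_S+2\mu\|K\|^2,\qquad c=\eta L.$$
Start from $q_0\in\operatorname{dom}R$ and any $w_0$. At iteration $t$ let
$$g_t=\nabla F(q_t)+K^\top w_t,\qquad \Phi_\lambda(u)=R(u)+\langle g_t,u\rangle+\tfrac{\lambda c}2\|u-q_t\|^2.$$
A *weak proximal oracle* (WPO) returns $v_t$ with $\Phi_1(v_t)\le\Phi_\lambda(q^*)$ for all $q^*\in P^*$. Then
$$q_{t+1}=(1-\eta)q_t+\eta v_t,\qquad w_{t+1}=w_t+\mu Kq_{t+1}.\tag{1}$$
We allow any step sizes with
$$\lambda c\le\alpha/2,\qquad \mu\|K\|^2\le\alpha\eta/4.\tag{2}$$
These include the step sizes of [1, Theorem 5], whose restriction on $\mu$ rearranges to $\mu(\|A\|+1)^2\le\alpha\eta/4$. They imply $\eta\le\frac12$.

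**Known results.**

- The main theorem of [1] gives objective error and infeasibility $O(1/T)$ for the average of the iterates. For composite problems without affine constraints, Garber [2] showed that black-box WPO methods cannot be accelerated in the worst case.
- For polytopes and linear or quadratic $f$, Kolmogorov and Pock [3] obtain error $O(1/n^2)$ with $O(n\log n)$ linear minimizations. A linear rate was claimed in [4], but [1, Appendix A] identifies a gap in its proof.
- With low-rank SVDs, Garber and Kaplan [5] obtain $O(1/T)$ from a warm start under complementarity conditions. Garber [6] obtains acceleration under such conditions, without affine constraints. Spectral bundle methods converge linearly near a strictly complementary solution [7].
- With exact proximal steps, hence full SVDs, strong convexity gives $O(1/T^2)$ [8]. Linear rates are known under metric subregularity of the KKT map [9], which is automatic for piecewise linear-quadratic problems. For semidefinite programs, local linear rates are known under strict complementarity or nondegeneracy [10, 11], and PDHG can be sublinear otherwise [11]. The results [7, 10, 11] treat linear objectives, for which (PQG) generally fails.

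## 2. New results

### Spectral regularizers and truncation

We call the following four functions *spectral*. Each equals $\varphi(\|X\|_*)$, restricted to $X\succeq0$ in the two symmetric cases. The parameters $\nu,\tau$ are positive.

| Function | Space | $\varphi$ | Threshold $\zeta_j(M)$ |
|---|---|---|---|
| $\nu$ times the nuclear norm | rectangular | $s\mapsto\nu s$ | $\nu/c$ |
| indicator of the nuclear ball | rectangular | indicator of $(-\infty,\tau]$ | least $\zeta\ge0$ with $\sum_{l\le j}(\sigma_l-\zeta)_+\le\tau$ |
| indicator of the spectrahedron | symmetric | indicator of $\{\tau\}$ | least $\zeta\in\mathbb R$ with $\sum_{l\le j}(\sigma_l-\zeta)_+\le\tau$ |
| indicator of the PSD cone | symmetric | $0$ | $0$ |

Here $M=\sum_l\sigma_l(M)P_l$ is the SVD, or in the symmetric cases the eigendecomposition, with rank-one $P_l$ and $\sigma_1\ge\sigma_2\ge\cdots$. Define
$$\Pi_j(M)=\sum_{l\le j}(\sigma_l(M)-\zeta_j)_+P_l,\qquad \Delta_j(M)=(\sigma_{j+1}(M)-\zeta_j)_+,$$
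with $\Delta_j=0$ if there is no $(j+1)$st value. The map $\Pi_j$ is the truncated proximal map used in [1, 12].

Our **guarded truncation** at iteration $t$ returns
$$\begin{cases}\Pi_k(M)&\text{if }\Delta_k(M)\le\theta_t\,\sigma_k(\Pi_k(M)),\\ \Pi_{k+1}(M)&\text{otherwise,}\end{cases}\qquad \theta_t=\frac{t+1}{4(t+2)}\in[\tfrac18,\tfrac14).\tag{3}$$
It needs only the top $k+1$ components of $M$.

### Linear convergence

**Structure (S).** The variable splits into blocks $q=(q^0,\dots,q^m)$ with $R(q)=\sum_iR_i(q^i)$. Thus $\Phi_\lambda=\sum_i\Phi^i_\lambda$. Either of the following two types of block may be absent.

- $R_0$ is convex piecewise linear-quadratic, for example an $\ell_1$ norm or the indicator of a polyhedron. Its oracle satisfies $\Phi^0_1(v_t^0)\le\min\Phi^0_\lambda$.
- For $i\ge1$, $R_i$ is spectral. All solutions have the same $i$th block $X_i^*$, which is rank deficient and has rank $k_i\ge1$. The oracle is (3), with $k=k_i$ and $M=M_t^i:=q_t^i-g_t^i/c$.

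The condition on block 0 holds for exact proximal steps. It also holds for the polytope oracle of [1], which uses one linear minimization: [1, Appendix C] proves the oracle inequality against every point of the polytope. Several such blocks can be merged into one.

Put $\sigma_*=\min_{i\ge1}\sigma_{k_i}(X_i^*)$, with $\sigma_*=\infty$ if $m=0$.

**Theorem 1.** Assume (PQG), (S) and (2). There are $C<\infty$ and $\gamma\in(0,1)$, depending only on the problem, the parameters and $(q_0,w_0)$, such that the iterates (1) satisfy
$$\delta(q_T)+\|Kq_T\|+|h(q_T)-h^*|\le C(1-\gamma)^{T/2}\qquad\text{for all }T\ge0.$$

Formula (13) gives $\gamma$. The theorem covers least squares over intersections of polytopes, including non-unique solutions. It also covers the low-rank matrix and tensor models of [1, Section 3] with a polyhedral second regularizer, and the covariance estimation problem of [1].

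### Acceleration for an arbitrary second regularizer

Now let $f$ be $\alpha_f$-strongly convex, $R_X$ spectral and $A\ne0$. Let $R_Y$ be any proper closed convex function with a computable proximal map. Suppose the solution $X^*$ is rank deficient, of rank $k\ge1$, and put $\sigma_*=\sigma_k(X^*)$.

Given $T$, first run $T$ iterations of (1) with any WPO. Let $\bar X$ be the average of $x_0,\dots,x_{T-1}$. Restart at $t_0=\lceil\sqrt T\rceil$ with $X_{t_0}=\bar X$ and $w_{t_0}=0$. For $t=t_0,\dots,t_0+T-1$, put $c_t=\alpha_ft/4$ and $\mu_t=c_t/(2\|A\|^2)$, and compute
$$\begin{aligned}
y_t&=\operatorname{prox}_{R_Y/\mu_t}(AX_t+w_t/\mu_t),& \hat w_t&=w_t+\mu_t(AX_t-y_t),\\
M_t&=X_t-(\nabla f(X_t)+A^\top\hat w_t)/c_t,& X_{t+1}&=\tfrac12\big(\Pi_k(M_t)+\Pi_{k+1}(M_t)\big),\\
w_{t+1}&=w_t+\mu_t(AX_{t+1}-y_t).
\end{aligned}$$
The truncations use $c=c_t$. Output the average $\bar q$ of the pairs $(X_{t+1},y_t)$ with weights proportional to $\mu_t$.

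**Theorem 2.** Let $D>0$ satisfy $D^2\ge\|w^*\|^2+\alpha_f^2V_0/(2\alpha\|A\|^2)$, where $V_0$ is the initial potential defined in Section 4. If
$$\sqrt T\ge\max\Big\{\frac{8\beta}{\alpha_f},\ \Big(\frac{200\|A\|D}{\alpha_f\sigma_*}\Big)^2\Big\},$$
then
$$|h(\bar q)-h^*|\le\frac{40\|A\|^2D^2}{\alpha_fT^2},\qquad \|K\bar q\|\le\frac{40\|A\|^2D}{\alpha_fT^2}.$$

This is the rate that [8] obtains with full SVDs. No dimension, dual eigengap or error-bound constant appears.

### Truncation is what gives the linear rate

**Proposition 3.** There is a strongly convex instance covered by Theorem 1 on which (1), run with the exact proximal map, has $\sum_t\delta(q_t)=\infty$ from starting points arbitrarily close to a saddle point.

**Scope.** Both theorems use the structure of the oracles, and their constants depend on $\sigma_*$. We claim no improved rate for an arbitrary black-box WPO, so there is no conflict with [2]. As in [1], partial SVDs are exact. Upper bounds on the ranks suffice, by Remark 8.

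## 3. Spectral lemmas

In this section $R$ is a single spectral function. We freely use Weyl's inequality $|\sigma_l(M)-\sigma_l(M')|\le\|M-M'\|$.

Let $X\in\operatorname{dom}R$ have compact SVD $U\Sigma V^\top$, with $U=V$ in the symmetric cases. Define
$$J_X=UV^\top,\qquad X^\perp=\{n:U^\top n=0,\ nV=0\},$$
$$G(X)=\{aJ_X+n:\ a\in\partial\varphi(\|X\|_*),\ n\in X^\perp\}.$$
The set $G(X)$ is obtained from $\partial R(X)$ by dropping the spectral bound on $n$. It is a polyhedron, which is why Theorem 1 needs no complementarity.

**Lemma 4.** Let $z=aJ_X+n\in G(X)$ and $e=(\sigma_1(z)-a)_+$.

(a) There is $n'\in X^\perp$ with $\|n'\|_{\rm op}\le e$ and $z-n'\in\partial R(X)$.

(b) If $\operatorname{rank}X=j\ge1$ and $\operatorname{rank}u\le j$, then every $n'\in X^\perp$ satisfies
$$\langle n',u-X\rangle\le\frac{\|n'\|_{\rm op}}{2\sigma_j(X)}\|u-X\|^2.$$

(c) If $X$ and $u$ have rank at most $j$, and $e\le\kappa\sigma_j(X)$ with $\kappa\ge0$, then
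$$R(u)\ge R(X)+\langle z,u-X\rangle-\tfrac\kappa2\|u-X\|^2.$$

*Proof.* (a) Let $n=\sum b_lP_l$ be the compact SVD of $n$, or in the symmetric cases its eigendecomposition on $\ker X$. Put $n'=\sum(b_l-a)_+P_l$. Then $\|n'\|_{\rm op}\le e$ and $\sigma_1(z-n')\le a$, using $a\ge0$ in the rectangular cases. Hence $\langle z-n',u\rangle\le a\|u\|_*$ on $\operatorname{dom}R$, with equality at $X$. Therefore
$$\langle z-n',u-X\rangle\le a(\|u\|_*-\|X\|_*)\le R(u)-R(X).$$

(b) Assume $n'\neq0$ and let $s=\sigma_j(X)/\|n'\|_{\rm op}$. By Eckart–Young, $X$ is a best rank-$j$ approximation of $X+sn'$. Expand $\|sn'\|^2\le\|X+sn'-u\|^2$.

(c) Combine (a) and (b). If $\operatorname{rank}X<j$, then $e=0$ and (a) suffices. ∎

Let $v=\Pi_j(M)$ and $z=c(M-v)$. The definition of $\zeta_j$ gives $c\zeta_j\in\partial\varphi(\|v\|_*)$ in all four cases. Reading off the decomposition of $M$,
$$z=c\zeta_jJ_v+n\in G(v),\qquad \sigma_1(z)-c\zeta_j\le c\Delta_j,\qquad \Delta_j\le\sigma_j(v).\tag{4}$$
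For $\Phi(u)=R(u)+\frac c2\|u-M\|^2$ and any $u,v\in\operatorname{dom}R$,
$$\Phi(u)-\Phi(v)=R(u)-R(v)-c\langle M-v,u-v\rangle+\tfrac c2\|u-v\|^2.\tag{5}$$
So if $v=\Pi_j(M)$ and $\Delta_j\le\theta\sigma_j(v)$, Lemma 4(c) gives
$$\Phi(u)-\Phi(v)\ge\tfrac{(1-\theta)c}2\|u-v\|^2\qquad(\operatorname{rank}u\le j).\tag{6}$$
One can always take $\theta=1$. In particular, the oracle in (S) is a WPO.

**Lemma 5.** If $\Delta_k=0$, then $\Pi_{k+1}(M)=\Pi_k(M)$. Otherwise $\zeta_{k+1}\ge\zeta_k$, and $s=\sigma_{k+1}(\Pi_{k+1}(M))$ satisfies
$$\Delta_k/2\le s\le\|\Pi_{k+1}(M)-\Pi_k(M)\|\le\sqrt2\,s.$$

*Proof.* The first claim and $\zeta_{k+1}\ge\zeta_k$ follow from the definitions. Suppose $\Delta_k>0$ and put $\zeta'=\zeta_k+\Delta_k/(k+1)$. Then
$$\sum_{l\le k+1}(\sigma_l-\zeta')_+=\sum_{l\le k}(\sigma_l-\zeta_k)_+,$$
so $\zeta_{k+1}\le\zeta'$. Thus $s\ge k\Delta_k/(k+1)\ge k(\zeta_{k+1}-\zeta_k)$. The squared distance between the two truncations is $s^2+k(\zeta_{k+1}-\zeta_k)^2$, which proves the bounds. ∎

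The next lemma shows that averaging two truncations violates the subgradient inequality of the exact proximal map only to fourth order. It is related in spirit to the thresholding operators of Liu and Barber [13].

**Lemma 6.** Let $X^*\in\operatorname{dom}R$ have rank $k$ and $\sigma_k(X^*)=\sigma_*$. Put
$$v=\tfrac12(\Pi_k(M)+\Pi_{k+1}(M)),\qquad \varepsilon=\|v-X^*\|,$$
$$\Lambda(u)=R(u)-R(X^*)+c\langle M-u,X^*-u\rangle.$$
Then $\Lambda(v)\le50c\,\varepsilon^4/\sigma_*^2$. Moreover, $\varepsilon\le2\|M-X^*-z^*/c\|$ for every $z^*\in\partial R(X^*)$.

*Proof.* By (6) and convexity, $\Phi(v)\le\Phi(X^*)$. By (5), this says $\Lambda(v)\le c\varepsilon^2/2$. The subgradient inequality gives
$$\Lambda(v)\ge c\varepsilon^2-c\varepsilon\|M-X^*-z^*/c\|,$$
and the second claim follows.

If $\varepsilon\ge\sigma_*/10$, the first claim follows from $\Lambda(v)\le c\varepsilon^2/2$. If $\Delta_k=0$, then $\Lambda(v)\le0$ by (4) and Lemma 4(a). Assume neither case holds.

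Write $v_j=\Pi_{k+j}(M)$ for $j=0,1$, and put $d=\|v_1-v_0\|$ and $\varepsilon_0=\|v_0-X^*\|$. Then $\operatorname{rank}v_j=k+j$ and $\Delta_{k+1}\le\Delta_k\le2d$. Lemma 4(a) gives $n_j\in v_j^\perp\subseteq v_0^\perp$ with $\|n_j\|_{\rm op}\le2cd$ and
$$\Lambda(v_j)\le\langle n_j,X^*-v_j\rangle=\langle n_j,X^*-v_0\rangle\le\frac{cd\,\varepsilon_0^2}{\sigma_k(v_0)},$$
where the last step is Lemma 4(b). Since $\Lambda$ is $2c$-strongly convex,
$$\Lambda(v)\le\frac{cd\,\varepsilon_0^2}{\sigma_k(v_0)}-\frac{cd^2}4\le\frac{c\,\varepsilon_0^4}{\sigma_k(v_0)^2}.$$
By Lemma 5, $d\le2\sqrt2\,\sigma_{k+1}(v)\le2\sqrt2\,\varepsilon$. Hence $\varepsilon_0\le\varepsilon+d/2\le(1+\sqrt2)\varepsilon$. Also $\sigma_k(v_0)\ge\sigma_k(v)\ge0.9\sigma_*$. Finally, $(1+\sqrt2)^4/0.81<50$. ∎

## 4. A potential inequality for any WPO

Every $q^*\in P^*$ satisfies $-\nabla F(q^*)-K^\top w^*\in\partial R(q^*)$. Since $\nabla F(q^*)=(\nabla f(x^*),0)$, this gives
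$$h(q)+\langle w^*,Kq\rangle\ge h^*\quad\text{for all }q.\tag{7}$$
Monotonicity of $\partial R$ and cocoercivity of $\nabla F$ show that $\nabla F$ has a constant value $g^*$ on $P^*$. For $q^*\in P^*$ and any $w$, define
$$B(q)=F(q)-F(q^*)-\langle g^*,q-q^*\rangle,\qquad N_w(q)=R(q)-R(q^*)+\langle g^*+K^\top w,q-q^*\rangle.$$
Neither depends on the choice of $q^*$: every $q^*$ minimizes $F-\langle g^*,\cdot\rangle$, and $B+N_w=F+R+\langle w,K\cdot\rangle-h^*$. Also $N_{w^*}\ge0$.

For $q\in\operatorname{dom}R$ with projection $q^*$,
$$\langle\nabla B(q),q^*-q\rangle\le-B(q)-\tfrac\alpha2\delta(q)^2,\qquad \tfrac\alpha2\delta(q)^2\le B(q)\le\tfrac L2\delta(q)^2.\tag{8}$$
The first inequality follows from (PQG), because $B-S$ is convex. As in [14], applying it along the segment shows that $b(s)=B(q^*+s(q-q^*))$ satisfies $(b(s)/s)'\ge\frac\alpha2\delta(q)^2$. Integration over $(0,1]$ gives the lower bound on $B$. The upper bound is smoothness.

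Let $q_t^*$ be the projection of $q_t$ onto $P^*$. Put
$$\delta_t=\delta(q_t),\qquad s_t=\Phi_\lambda(q_t^*)-\Phi_1(v_t)\ge0,\qquad \omega=(1-\eta)/\eta\ge1,$$
$$E_t(w)=B(q_t)+\langle w_t-w,Kq_t\rangle,\qquad V_t(w)=\omega E_t(w)+\frac{\|w_t-w\|^2}{2\mu}.$$
We write $V_0$ for $V_0(w^*)$.

**Lemma 7.** For every $w$, optimal or not,
$$\frac\alpha4\delta_t^2+\frac{\|w_t-w\|^2}{4\mu}\le V_t(w)\le\frac L\eta\delta_t^2+\frac{\|w_t-w\|^2}\mu,\tag{9}$$
$$V_{t+1}(w)\le V_t(w)-\tfrac\alpha4(\delta_t^2+\delta_{t+1}^2)-s_t-N_w(v_t).\tag{10}$$

*Proof.* Put $e_t=w_t-w$, and note that $\|Kq_t\|\le\|K\|\delta_t$. By (2) and (8),
$$\omega|\langle e_t,Kq_t\rangle|\le\frac{\|e_t\|^2}{4\mu}+\mu\omega^2\|K\|^2\delta_t^2\le\frac{\|e_t\|^2}{4\mu}+\frac\omega2B(q_t).$$
Together with (8), this proves (9).

Let $\bar g=\nabla B(q_t)+K^\top e_t$. Smoothness and (1) give
$$E_{t+1}-\mu\|Kq_{t+1}\|^2\le E_t+\eta\big[\langle\bar g,v_t-q_t\rangle+\tfrac c2\|v_t-q_t\|^2\big].$$
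By the definition of $s_t$, the bracket equals
$$\langle\bar g,q_t^*-q_t\rangle+\tfrac{\lambda c}2\delta_t^2-s_t-N_w(v_t).$$
By (8), the first term is at most $-E_t-\frac\alpha2\delta_t^2$. Hence
$$E_{t+1}-(1-\eta)E_t\le\mu\|Kq_{t+1}\|^2-\eta\big[\tfrac\alpha4\delta_t^2+s_t+N_w(v_t)\big].\tag{11}$$
The dual update gives
$$\frac{\|e_{t+1}\|^2-\|e_t\|^2}{2\mu}\le\langle e_{t+1},Kq_{t+1}\rangle=E_{t+1}-B(q_{t+1}).$$
Therefore $V_{t+1}-V_t\le\eta^{-1}(E_{t+1}-(1-\eta)E_t)-B(q_{t+1})$. Now use (11), together with $\frac\mu\eta\|Kq_{t+1}\|^2\le\frac\alpha4\delta_{t+1}^2$ and $B(q_{t+1})\ge\frac\alpha2\delta_{t+1}^2$. ∎

Taking $w=w^*$ gives
$$V_t(w^*)\le V_0,\qquad \sum_{t\ge0}(\delta_t^2+\delta_{t+1}^2)\le\frac{4V_0}\alpha.\tag{12}$$
By (9), the sequence $w_t$ is bounded, and
$$\|g_t\|\le\Gamma:=\|g^*+K^\top w^*\|+2L\sqrt{V_0/\alpha}+2\|K\|\sqrt{\mu V_0}.$$

**Remark 8 (unknown ranks).** Suppose only bounds $\bar k_i\ge k_i$ are known. Run $T$ preliminary iterations with $\Pi_{\bar k_i}$. By (12), the average of block $i$ is within $2\sqrt{V_0/(\alpha T)}$ of $X_i^*$. If $T>\max\{(2/\sigma_*)^4,(4V_0/\alpha)^2\}$, exactly $k_i$ of its singular values exceed $T^{-1/4}$. For such $T$, both theorems therefore apply at the cost of $T$ extra iterations.

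## 5. Proof of Theorem 1

The multipliers $w_t$ need not approach the dual solution set. We compare them with a larger set instead. Let $\mathcal W$ be the set of $w$ such that
$$N_w(u)\ge-\frac c4\sum_{i\ge1}\|u^i-X_i^*\|^2\quad\text{whenever }\operatorname{rank}u^i\le k_i\text{ for all }i\ge1.$$
Put $U_t=\inf_{w\in\mathcal W}V_t(w)$. Since $w^*\in\mathcal W$, we have $\frac\alpha4\delta_t^2\le U_t\le V_0$.

Call iteration $t$ *regular* if the test in (3) succeeds in every spectral block, and *exceptional* otherwise.

### Step 1. Regular iterations decrease the potential

For the analysis only, define
$$p_t=(p_t^0,v_t^1,\dots,v_t^m),\qquad p_t^0=\arg\min\Phi_\lambda^0,\qquad r_t=\delta_t+\|p_t-q_t^*\|.$$
Let $t$ be regular. By (S) and strong convexity, block 0 contributes at least $\frac{\lambda c}2\|p_t^0-(q_t^*)^0\|^2$ to $s_t$. By (6), block $i\ge1$ contributes at least $\frac{3c}8\|v_t^i-X_i^*\|^2$.

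Thus $s_t+N_w(v_t)\ge\frac c8\|p_t-q_t^*\|^2$ for all $w\in\mathcal W$. Since $\alpha\ge2c$, (10) gives
$$U_{t+1}\le U_t-\frac c{16}r_t^2.$$

### Step 2. Regular iterations contract the potential

Let $\Omega(b_1,b_2)$ be the set of $w$ for which some point $p=(p^0,X_1^*,\dots,X_m^*)$ satisfies
$$Kp=b_1,\qquad b_2-g^*-K^\top w\in\partial R_0(p^0)\times G(X_1^*)\times\dots\times G(X_m^*).$$
The graph of $\partial R_0$ is a finite union of polyhedra [15, Proposition 12.30]. Hence so is the graph of $\Omega$. Robinson's theorem [16] says that such a map is locally upper Lipschitz: there are $H,\epsilon_0>0$ with
$$\Omega(b_1,b_2)\subseteq\Omega(0,0)+H(\|b_1\|+\|b_2\|)\,\mathbb B\qquad\text{if }\|b_1\|+\|b_2\|\le\epsilon_0,$$
where $\mathbb B$ is the closed unit ball. Set
$$\ell=3L+\frac{6\Gamma}{\sigma_*},\qquad D_1=H(\|K\|+\ell),\qquad D_2=\|K\|D_1+2\ell,$$
$$\bar r=\min\Big\{\frac{\sigma_*}2,\ \frac{\epsilon_0}{\|K\|+\ell},\ \frac{c\sigma_*}{16D_2}\Big\}.$$
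For each nuclear-ball block with $\|X_i^*\|_*<\tau$, reduce $\bar r$ if necessary so that $k_i\bar r<\tau-\|X_i^*\|_*$.

**Claim.** If $t$ is regular and $r_t\le\bar r$, then some $\tilde w\in\mathcal W$ satisfies $\|w_t-\tilde w\|\le D_1r_t$.

*Proof.* Define $z$ blockwise by
$$z^0=-g_t^0-\lambda c(p_t^0-q_t^0)\in\partial R_0(p_t^0),\qquad z^i=c(M_t^i-v_t^i)\quad(i\ge1).$$
Then $\|z+g_t\|\le\lambda cr_t$, and $\|z^i\|\le\Gamma+c\sigma_*/2$ for $i\ge1$.

*First we move $z^i$ into $G(X_i^*)$.* Fix $i\ge1$ and abbreviate $v=v_t^i$, $X=X_i^*$, $J=J_X$ and $k=k_i$. Both $v$ and $X$ have rank $k$ and $k$th singular value at least $\sigma_*/2$. This implies
$$\|J_v-J\|\le\frac2{\sigma_*}\|v-X\|.$$
Indeed, let $\chi(s)=\max\{-1,\min\{1,2s/\sigma_*\}\}$. For symmetric $Y,Y'$ with eigenpairs $(a_j,u_j)$ and $(a'_l,u'_l)$,
$$\|\chi(Y)-\chi(Y')\|^2=\sum_{j,l}(\chi(a_j)-\chi(a'_l))^2\langle u_j,u'_l\rangle^2\le\frac4{\sigma_*^2}\|Y-Y'\|^2.$$
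Apply this to the symmetric dilations of $v$ and $X$, which $\chi$ maps to the dilations of $J_v$ and $J$.

By (4), $z^i=c\zeta_kJ_v+n$ with $n\in v^\perp$. Put
$$\hat z^i=c\zeta_kJ+(I-JJ^\top)\,n\,(I-J^\top J).$$
Then $\hat z^i\in G(X)$. The only case to check is a ball with $\|X\|_*<\tau$; there $\|v\|_*<\tau$ by the choice of $\bar r$, so $\zeta_k=0$. Since $J^\top n=(J-J_v)^\top n$ and $nJ^\top=n(J-J_v)^\top$,
$$\|\hat z^i-z^i\|\le\big(|c\zeta_k|+2\|n\|_{\rm op}\big)\|J-J_v\|\le\Big(\frac{6\Gamma}{\sigma_*}+3c\Big)\|v-X\|.$$

*Next we apply Robinson's theorem.* Put $\hat z^0=z^0$ and
$$b_1=K(p_t^0,X_1^*,\dots,X_m^*),\qquad b_2=\hat z+g^*+K^\top w_t.$$
Then $w_t\in\Omega(b_1,b_2)$ and $\|b_1\|\le\|K\|r_t$. Since $c\le\lambda c\le L/2$,
$$\|b_2\|\le\|\hat z-z\|+\|z+g_t\|+\|g^*-\nabla F(q_t)\|\le\ell r_t.$$
So there is $\tilde w\in\Omega(0,0)$ with $\|w_t-\tilde w\|\le D_1r_t$. Let $\tilde z=-g^*-K^\top\tilde w$. Since $\tilde z-\hat z=K^\top(w_t-\tilde w)-b_2$, both $\|\tilde z-\hat z\|$ and $\|\tilde z-z\|$ are at most $D_2r_t$.

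*Finally we show $\tilde w\in\mathcal W$.* In block $i\ge1$, write $\tilde z^i=\tilde aJ+\tilde n\in G(X)$. As $J$ is orthogonal to $X^\perp$ and $\|J\|\ge1$, we have $|\tilde a-c\zeta_k|\le D_2r_t$. Regularity and (4) now give
$$\sigma_1(\tilde z^i)-\tilde a\le\frac c4\sigma_k(v)+2D_2r_t\le\frac{3c}8\sigma_k(X)+\frac{c\sigma_*}8\le\frac c2\sigma_k(X).$$
Let $\tilde p$ be a point witnessing $\tilde w\in\Omega(0,0)$. Use the subgradient inequality in block 0, and Lemma 4(c) with $\kappa=c/2$ in the other blocks. For every $u$ with $\operatorname{rank}u^i\le k_i$, this yields
$$N_{\tilde w}(u)-N_{\tilde w}(\tilde p)=R(u)-R(\tilde p)-\langle\tilde z,u-\tilde p\rangle\ge-\frac c4\sum_{i\ge1}\|u^i-X_i^*\|^2.$$
Since $K\tilde p=0$, we have $N_{\tilde w}(\tilde p)=N_{w^*}(\tilde p)\ge0$. Hence $\tilde w\in\mathcal W$. ∎

Let $t$ be regular. If $r_t\le\bar r$, the claim and (9) give $U_t\le(L/\eta+D_1^2/\mu)r_t^2$. Otherwise $U_t\le V_0\le V_0r_t^2/\bar r^2$. By Step 1, every regular iteration therefore satisfies
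$$U_{t+1}\le(1-\gamma)U_t,\qquad \gamma=\frac{c}{16\max\{L/\eta+D_1^2/\mu,\ V_0/\bar r^2\}}.\tag{13}$$

If $m=0$, every iteration is regular; take $T_0=0$ and go to Step 5.

### Step 3. There are few exceptional iterations

Suppose the test fails in block $i$ at time $t$. Write $v=v_t^i$, $k=k_i$ and $\varepsilon=\|v-X_i^*\|$. By Lemma 5 and $\theta_t\ge\frac18$,
$$\varepsilon\ge\sigma_{k+1}(v)\ge\frac{\Delta_k}2\ge\frac{\sigma_k(\Pi_k(M_t^i))}{16}\ge\frac{\sigma_k(v)}{16}\ge\frac{\sigma_*-\varepsilon}{16}.$$
Thus $\varepsilon\ge\sigma_*/17$. By (1), $\delta_t+\delta_{t+1}\ge\eta\varepsilon$. By (12), the number of exceptional iterations is at most
$$n_e=\frac{2312\,V_0}{\alpha\eta^2\sigma_*^2}.$$

### Step 4. Exceptional iterations cannot occur late

This step uses the fact that $\theta_t$ increases. Each $\sigma_l(M)$ is 1-Lipschitz in $M$. So is $\zeta_k(M)$: if every $\sigma_l$ changes by at most $\epsilon$, then $\zeta_k+\epsilon$ is a feasible threshold for the new matrix. Hence the test function
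$$\psi_t(M)=\Delta_k(M)-\theta_t\,\sigma_k(\Pi_k(M))$$
is 3-Lipschitz.

Suppose the $j\ge1$ iterations just before $t$ are regular, and put $\xi=4\sqrt{V_0/c}\,(1-\gamma)^{(j-1)/2}$. By (13), $U_{t-1}\le c\xi^2/16$. Step 1 and $U_t\ge\frac\alpha4\delta_t^2$ then show that $r_{t-1}$, $\delta_{t-1}$ and $\delta_t$ are all at most $\xi$. So in each spectral block,
$$\|M_t^i-M_{t-1}^i\|\le\Big(1+\frac Lc\Big)(\delta_t+\delta_{t-1})+\frac{\mu\|K\|^2}c\delta_t\le\frac{4\xi}\eta.$$

Assume $\xi\le\eta\sigma_*/(96(t+2)^2)$. Then $\sigma_{k_i}(v_{t-1}^i)\ge\sigma_*/2$. Since $\theta_t-\theta_{t-1}\ge1/(4(t+2)^2)$,
$$\psi_t(M_t^i)\le\psi_{t-1}(M_{t-1}^i)-\frac{\sigma_*}{8(t+2)^2}+\frac{12\xi}\eta\le0,$$
so $t$ is regular.

It follows that an exceptional iteration $t$ is immediately preceded by at most
$$j(t)=1+\frac2\gamma\max\Big\{0,\ \log\frac{384(t+2)^2\sqrt{V_0/c}}{\eta\sigma_*}\Big\}$$
consecutive regular iterations. As $j(\cdot)$ is nondecreasing, the last exceptional iteration satisfies $t+1\le n_e(1+j(t))$. The right side grows only logarithmically in $t$. Hence all iterations $t\ge T_0$ are regular, for some $T_0$ that depends only on the displayed constants.

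### Step 5. Conclusion

By (13) and $U_t\le V_0$,
$$\delta_T^2\le\frac{4V_0}\alpha(1-\gamma)^{\max\{T-T_0,\,0\}},\qquad \|Kq_T\|\le\|K\|\delta_T.$$
For the objective, put
$$d_t=\mathcal L_\rho(q_t,w_t)-h^*=E_t(w^*)+N_{w^*}(q_t)-\mu\|Kq_t\|^2.$$
Inequality (11), convexity of $N_{w^*}$ and (2) give
$$d_{t+1}\le(1-\eta)(d_t+\mu\|Kq_t\|^2)-\tfrac{\eta\alpha}4\delta_t^2\le(1-\eta)d_t,$$
which recovers [1, Lemma 4.2]. With (7),
$$-\|w^*\|\,\|Kq_T\|\le h(q_T)-h^*\le(1-\eta)^Td_0+\|w_T\|\,\|Kq_T\|.$$
Since $\|w_T-w^*\|\le2\sqrt{\mu V_0}$ and $\gamma\le\eta$, Theorem 1 follows. ∎

## 6. Proof of Theorem 2

We follow the standard analysis of accelerated linearized primal-dual methods [8, 17]. Lemma 6 replaces the optimality condition of the exact proximal step.

Put $\varepsilon_t=\|X_t-X^*\|$ and
$$\operatorname{gap}_t(w)=h(X_{t+1},y_t)-h^*+\langle w,AX_{t+1}-y_t\rangle,$$
$$\Psi_t(w)=\mu_t(c_t-\alpha_f)\varepsilon_t^2+\|w-w_t\|^2.$$
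For $t\ge t_0$ we have $c_t\ge2\beta\ge2\alpha_f$. Hence $c_t\ge\beta+\mu_t\|A\|^2$ and
$$\Psi_t(w)\ge(\mu_t\|A\|\varepsilon_t)^2+\|w-w_t\|^2.\tag{14}$$
By (12), $\varepsilon_{t_0}^2\le4V_0/(\alpha T)$. Since $t_0^2\le4T$,
$$\Psi_{t_0}(w)\le\frac{\alpha_f^2V_0}{2\alpha\|A\|^2}+\|w\|^2.$$
In particular, $\Psi_{t_0}(w^*)\le D^2$.

**One step.** Let $d=\|X_{t+1}-X_t\|$, and let $\Lambda_t$ be the value $\Lambda(X_{t+1})$ of Lemma 6 for $M_t$ and $c_t$. Then
$$\begin{aligned}
f(X_{t+1})-f(X^*)&\le\langle\nabla f(X_t),X_{t+1}-X^*\rangle+\tfrac\beta2d^2-\tfrac{\alpha_f}2\varepsilon_t^2,\\
R_X(X_{t+1})-R_X(X^*)&=c_t\langle M_t-X_{t+1},X_{t+1}-X^*\rangle+\Lambda_t,\\
R_Y(y_t)-R_Y(AX^*)&\le\langle\hat w_t,y_t-AX^*\rangle.
\end{aligned}$$
The last line uses $\hat w_t\in\partial R_Y(y_t)$. Adding the three lines gives
$$\operatorname{gap}_t(w)\le\frac{\langle w-\hat w_t,w_{t+1}-w_t\rangle}{\mu_t}+\frac{c_t-\alpha_f}2\varepsilon_t^2-\frac{c_t}2\varepsilon_{t+1}^2-\frac{c_t-\beta}2d^2+\Lambda_t.$$
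Since $\|\hat w_t-w_{t+1}\|\le\mu_t\|A\|d$,
$$2\langle w-\hat w_t,w_{t+1}-w_t\rangle\le\|w-w_t\|^2-\|w-w_{t+1}\|^2+\mu_t^2\|A\|^2d^2.$$
The total coefficient of $d^2$ is nonpositive. Also $\mu_{t+1}(c_{t+1}-\alpha_f)\le\mu_t(c_t-\alpha_f/2)$, because $(t+1)(t-3)\le t(t-2)$. Therefore
$$\Lambda_t\le\tfrac{\alpha_f}4\varepsilon_{t+1}^2\quad\Longrightarrow\quad 2\mu_t\operatorname{gap}_t(w)\le\Psi_t(w)-\Psi_{t+1}(w)\ \text{ for all }w.\tag{15}$$

**Induction.** Suppose $\Psi_t(w^*)\le D^2$. Let $R_Y^*$ denote the convex conjugate of $R_Y$. By Moreau's identity and $w^*\in\partial R_Y(AX^*)$,
$$\hat w_t=\operatorname{prox}_{\mu_tR_Y^*}(w_t+\mu_tAX_t),\qquad w^*=\operatorname{prox}_{\mu_tR_Y^*}(w^*+\mu_tAX^*).$$
So (14) gives $\|\hat w_t-w^*\|\le\sqrt2D$ and $\varepsilon_t\le2\|A\|D/c_t$.

Apply the second claim of Lemma 6 with $z^*=-\nabla f(X^*)-A^\top w^*$. The map $X\mapsto X-\nabla f(X)/c_t$ is nonexpansive, so
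$$\varepsilon_{t+1}\le2\Big(\varepsilon_t+\frac{\|A\|\,\|\hat w_t-w^*\|}{c_t}\Big)\le\frac{7\|A\|D}{c_t}.$$
The first claim of Lemma 6, with $t\ge\sqrt T$ and the hypothesis on $T$, now gives
$$\Lambda_t\le\frac{9800\|A\|^2D^2}{\alpha_f\,t\,\sigma_*^2}\,\varepsilon_{t+1}^2\le\frac{\alpha_f}4\varepsilon_{t+1}^2.$$
Thus (15) applies. By (7), $\operatorname{gap}_t(w^*)\ge0$, so $\Psi_{t+1}(w^*)\le D^2$. This closes the induction.

**Summation.** We have $\sum_t2\mu_t\ge\alpha_fT^2/(8\|A\|^2)$. Sum (15), use convexity of $h$, and maximize over $\|w\|\le2D$, where $\Psi_{t_0}(w)\le5D^2$. This gives
$$h(\bar q)-h^*+2D\|K\bar q\|\le\frac{40\|A\|^2D^2}{\alpha_fT^2}.$$
By (7), $h(\bar q)-h^*\ge-D\|K\bar q\|$. Both bounds follow. ∎

## 7. Proof of Proposition 3

On $\mathbb R^{2\times3}$ take
$$f(X)=\tfrac12\Big\|X-\begin{pmatrix}2&0&0\\0&1&0\end{pmatrix}\Big\|^2,\qquad R_X=\|\cdot\|_*,\qquad AX=X_{23},$$
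and let $R_Y$ be the indicator of $\{0\}$. The solution is $X^*=e_1e_1^\top$, with $w^*=0$. Theorem 1 applies with $k=1$.

Run (1) with the exact proximal map, from $q_0=(X^*,0)$ and a small $w_0>0$. The rows of the proximal argument remain orthogonal, so the proximal map shrinks each row separately. The first row of the iterate stays $(1,0,0)$, and the second has the form $(0,a_t,b_t)$.

The oracle returns the second row $(0,\kappa_tu_t)$, where
$$u_t=\Big(a_t+\frac{1-a_t}c,\ \ b_t-\frac{(1+\rho+2\mu)b_t+w_t}c\Big),\qquad \kappa_t=\Big(1-\frac1{c\|u_t\|}\Big)_+.$$
Thus $\kappa_t\le c\|\kappa_tu_t\|\le c(\delta_t+\delta_{t+1})/\eta$. Since $V_0=w_0^2/(2\mu)$, (12) shows that $\sup_t\kappa_t\to0$ as $w_0\to0$.

Put $\pi_t=w_t+\mu\omega b_t$. Then
$$b_{t+1}=(1-\eta)b_t+\eta\kappa_tu_{t,2},\qquad \pi_{t+1}=\pi_t+\mu\kappa_tu_{t,2}.$$
Moreover, $|u_{t,2}|\le C_0\max\{|b_t|,|\pi_t|\}$ for a constant $C_0$ independent of $w_0$. Take $w_0$ so small that $(\eta+\mu)C_0\kappa_t\le\eta$ for all $t$. Induction then gives
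$$|b_t|\le\pi_t,\qquad \pi_{t+1}\ge(1-\mu C_0\kappa_t)\pi_t>0.$$

Suppose $\sum_t\delta_t<\infty$. Then $\sum_t\kappa_t<\infty$, so $\inf_t\pi_t>0$. Also $a_t\to0$ and $\sum_t|b_t|<\infty$, so $w_t$ converges to some $w_\infty>0$. Hence $c\|u_t\|\to\sqrt{1+w_\infty^2}>1$, and $\kappa_t$ has a positive limit. This contradicts $\sum_t\kappa_t<\infty$. ∎
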